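\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\Gamma}
\newcommand{\g}{\gamma}
\newcommand{\ve}{\varepsilon}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\num}[1]{\medskip\noindent\textbf{#1}\ }
\newenvironment{stat}[1]{\par\medskip\noindent\textbf{#1}\ \itshape}{\par\medskip}
\title{Drumm's theorem fails in dimension greater than 3}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\noindent\textbf{Abstract.}
In 1993 T.~Drumm proved that every finitely generated free discrete subgroup of $SO_0(2,1)$ is the linear part of a properly discontinuous group of affine transformations of $\R^3$. For odd $n$ the corresponding statement in $SO(n+1,n)$ has since been proved for several classes of Anosov free subgroups. We show that it is false in general. For every odd $n\ge3$ there is a non-empty open set of Borel Anosov free subgroups of $SO(n+1,n)$ which have no proper affine deformation on $\R^{2n+1}$. On the other hand, every Anosov free group has a proper affine deformation in some larger representation.

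\section{Introduction}

Let $\G$ be a group and $\rho:\G\to GL(V)$ a representation on a finite dimensional real vector space. A \emph{cocycle} is a map $u:\G\to V$ with $u(\g\delta)=u(\g)+\rho(\g)u(\delta)$. It defines an action $\g\cdot x=\rho(\g)x+u(\g)$, called an \emph{affine deformation} of $\rho$. The deformation is \emph{proper} if $\{\g:\g\cdot K\cap K\ne\emptyset\}$ is finite for every compact $K\subset V$. It has a global fixed point exactly when $u$ is a coboundary.

J.~Milnor [Mi] asked whether a non-abelian free group can act properly by affine transformations. G.~Margulis [M] found such actions on $\R^3$, with linear part in $SO(2,1)$. T.~Drumm [D] then showed that no condition on the linear part is needed beyond discreteness: \emph{every finitely generated free discrete subgroup of $SO_0(2,1)$ has a proper affine deformation.}

The natural setting in higher dimension is the action of $SO(n+1,n)$ on $\R^{2n+1}$. Abels, Margulis and Soifer [AMS2] proved that some Zariski dense subgroup has a proper deformation if and only if $n$ is odd. The role of convex cocompact groups is played here by the \emph{Anosov} subgroups, taken with respect to the stabilizer of a maximal isotropic subspace (see 2.2). For these, properness is governed by the Margulis invariant [GLM], [GT]. One is led to the following problem.

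\begin{stat}{Question.}
Let $n$ be odd. Does every Anosov representation of a free group into $SO(n+1,n)$ have a proper affine deformation on $\R^{2n+1}$?
\end{stat}

The known results point to a positive answer. I.~Smilga [S] constructed proper deformations of generalized Schottky groups with sufficiently contracting generators. N.~\v Zager Korenjak [Z] did so for convex cocompact free subgroups of the principal $PSL_2(\R)$, by extending the strip deformations of [DGK]. J.-P.~Burelle and \v Zager Korenjak [BZ] treated all positive Anosov representations of free groups. See [C, Section 6] for a survey. The non-existence theorems of Mess [Me], Labourie [L1] and Danciger--Zhang [DZ] concern closed surface groups. A free group always has many cocycles, and to our knowledge no example was known, for odd $n$, in which all of them fail.

We show that the answer is negative for every odd $n>1$. Let $F_k$ be the free group of rank $k$.

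\begin{stat}{Main Theorem.}
Let $n\ge3$ be odd and let $k\ge2$. There is a non-empty open set $\mathcal U\subset\Hom(F_k,SO_0(n+1,n))$ of Borel Anosov representations such that, for every $\rho\in\mathcal U$,
\begin{enumerate}
\item[(1)] every affine deformation of $\rho$ either has a global fixed point or contains two elements of opposite sign;
\item[(2)] neither $\rho$ nor its restriction to a subgroup of finite index has a proper affine deformation on $\R^{2n+1}$.
\end{enumerate}
The representations with Zariski dense image in $SO(n+1,n)$ are dense in $\mathcal U$.
\end{stat}

Positive Anosov representations are Borel Anosov. So positivity in [BZ] cannot be weakened to the Borel Anosov property, even for a generic representation. The obstruction depends on the space $\R^{2n+1}$, as our second result shows.

\begin{stat}{Theorem B.}
Let $\rho:F_k\to GL(E)$ be $j$-Anosov for some $j$. There is a finite dimensional rational representation $\tau$ of $GL(E)$ such that $\tau\circ\rho$ has a proper affine deformation.
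\end{stat}

The proof of the Main Theorem has a dynamical part and a cohomological part. We construct an Anosov representation of the modular group $\mathbb Z/3*\mathbb Z/2$ which has only one cohomology class up to scale, and we show that this class takes both signs. Averaging then rules out all deformations of all free subgroups of finite index at once. The modular group was used in [Z], where its Fuchsian representation on $\R^7$ is shown to have a single class, of constant sign. The new ingredient is a family of elements of order three whose two limiting maximal isotropic subspaces are distinct and meet in codimension one. No such family exists in $SO(2,1)$. It produces four interlaced isotropic lines in a subspace of signature $(2,1)$. A timelike translation then has a sign which depends on the choice of lines, as in [AMS3, 6.6].

The paper is arranged as follows. Section 2 collects the properties of the sign. The elements of order three are constructed in Section 3, and the representation of the modular group in Section 4. We prove the Main Theorem in Section 5 and Theorem B in Section 6. Section 7 contains two open problems.

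\section{The sign of a hyperbolic element}

\num{2.1. Notation and terminology.}
From now on $n$ is odd, $V=\R^{2n+1}$, $B$ is a symmetric bilinear form of signature $(n+1,n)$, and $G=SO(B)$. The group $G$ is irreducible as an algebraic variety. Hence a non-empty Zariski open subset of $G$ is dense in the Euclidean topology.

We extend $B$ to $\Lambda^jV$ by Gram determinants. For a $j$-dimensional subspace $X$ we write $\widehat X$ for a generator of $\Lambda^jX$. Two isotropic $j$-planes $X,Y$ are \emph{transversal} if $X\cap Y^\perp=0$, or equivalently $B(\widehat X,\widehat Y)\neq0$.

We call $g\in G$ \emph{hyperbolic} if it has $n$ eigenvalues of modulus greater than $1$, counted with multiplicity. Then $V=A^+(g)\oplus A^0(g)\oplus A^-(g)$. Here the expanded and contracted subspaces $A^\pm(g)$ are transversal isotropic $n$-planes, and $A^0(g)$ is the line of fixed vectors.

\num{2.2. Anosov representations.}
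Let $\sigma_1\ge\sigma_2\ge\cdots$ denote singular values with respect to some Euclidean norm. A linear representation $\rho$ of a finitely generated group $\G$ on a space of dimension $d$ is \emph{$j$-Anosov} if there are $c>0$ and $\lambda>1$ with
$$\sigma_j(\rho(\g))/\sigma_{j+1}(\rho(\g))\ge c\lambda^{|\g|}\qquad\text{for all }\g\in\G,$$
where $|\g|$ is the word length. By [KLP] and [BPS] this agrees with the original definition of [L2] and [GW]. We use two standard facts from these papers. We may assume $j\le d/2$, since $j$-Anosov and $(d-j)$-Anosov are equivalent.
\begin{enumerate}
\item[(A1)] The $j$-Anosov representations form an open subset of the space of representations.
\item[(A2)] The group $\G$ is word hyperbolic. There are continuous equivariant maps $\xi^j\subset\xi^{d-j}$ from $\partial\G$ to the Grassmannians, with $\xi^j(x)\cap\xi^{d-j}(y)=0$ for $x\ne y$. If $\g$ has infinite order and attracting point $\g^+$, then $\xi^j(\g^+)$ and $\xi^{d-j}(\g^+)$ are attracting subspaces of $\rho(\g)$.
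\end{enumerate}
A representation into $G$ is called \emph{Anosov} if it is $n$-Anosov, and \emph{Borel Anosov} if it is $j$-Anosov for all $1\le j\le n$. Suppose that $\rho:\G\to G$ is Anosov. By (A2), every element of infinite order has hyperbolic image. Moreover $A^+(\rho(\g))$ and $A^-(\rho(\delta))$ are transversal whenever $\g^+\neq\delta^-$.

\num{2.3. The Margulis invariant.}
Fix an isomorphism $[\,\cdot\,]:\Lambda^{2n+1}V\to\R$. For transversal isotropic $n$-planes $X,Y$ define the linear form
$$\nu_{X,Y}(v)=\frac{[\widehat X\wedge\widehat Y\wedge v]}{B(\widehat X,\widehat Y)} .$$
Its kernel is $X\oplus Y$. It depends continuously and $G$-equivariantly on $(X,Y)$, and $\nu_{Y,X}=-\nu_{X,Y}$ because $n$ is odd. The unipotent radical of the stabilizer of $X$ acts transitively on the planes transversal to $X$, and trivially on $X^\perp/X$. Therefore
$$\nu_{X,Y}|_{X^\perp}\ \text{does not depend on }Y,\qquad
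\nu_{X,Y}|_{Y^\perp}\ \text{does not depend on }X. \eqno(1)$$

Let $\rho:\G\to G$ be Anosov, let $u$ be a cocycle, and let $\g$ have infinite order. We abbreviate $A^\pm(\rho(\g))$ to $A^\pm(\g)$ and put
$$\nu_\g=\nu_{A^+(\g),A^-(\g)},\qquad \alpha_u(\g)=\nu_\g(u(\g)).$$
Up to a constant factor this is the invariant of [M] and [AMS2]. Its sign is called the \emph{sign} of $\g$. The following properties are immediate.
\begin{enumerate}
\item[(a)] $\alpha_u(\g)$ is linear in $u$, vanishes on coboundaries, and is continuous in $(\rho,u)$.
\item[(b)] $\alpha_u(\g^m)=|m|\,\alpha_u(\g)$ for $m\neq0$.
\item[(c)] The affine map $\g$ preserves a line $L_\g$ parallel to $A^0(\g)$. It translates this line by $\alpha_u(\g)v_\g$, where $v_\g\in A^0(\g)$ and $\nu_\g(v_\g)=1$. It has a fixed point if and only if $\alpha_u(\g)=0$.
\end{enumerate}

The next statement is the opposite sign lemma of [M] and [AMS2]. We include the short proof.

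\begin{stat}{Lemma 2.4.}
Let $\G$ be free and let $\rho:\G\to G$ be Anosov. If $u$ is a proper deformation, then $\alpha_u$ is either positive on all of $\G\setminus\{1\}$ or negative on all of it.
\end{stat}

\begin{proof}
By (c), $\alpha_u$ does not vanish. Suppose that $\alpha_u(\g)>0>\alpha_u(\delta)$. By (b) the elements $\g$ and $\delta$ have no common non-trivial power. So $\g^+\ne\delta^-$, and the planes $X=A^+(\g)$ and $Y=A^-(\delta)$ are transversal.

The affine subspaces $L_\g+X$ and $L_\delta+Y$ have directions $X^\perp$ and $Y^\perp$. They meet in a line $p+\R v$, and we normalize $v$ by $\nu_{X,Y}(v)=1$. By (1) we have $v\in v_\g+X$ and $v\in v_\delta+Y$. Put
$$p_i=p+i\,\alpha_u(\g)v,\qquad m_i=\lfloor i\,\alpha_u(\g)/|\alpha_u(\delta)|\rfloor .$$
The map $\rho(\g)^{-1}$ contracts $X$ exponentially, and $\rho(\delta)$ contracts $Y$ exponentially. Hence both sequences $\g^{-i}\cdot p_i$ and $\delta^{m_i}\cdot p_i$ are bounded. The elements $\delta^{m_i}\g^i$ are pairwise distinct and carry the first sequence to the second. This contradicts properness.
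\end{proof}

The following lemma is a simple case of the rigidity of the Margulis spectrum [DG], [K].

\begin{stat}{Lemma 2.5.}
Let $\G$ be free, and let $\rho:\G\to G$ be Anosov and irreducible. If $\alpha_u$ vanishes on $\G\setminus\{1\}$, then $u$ is a coboundary.
\end{stat}

\begin{proof}
Let $H$ be the Zariski closure of the affine group $\{(\rho(\g),u(\g))\}$. By (c), every element of this group has a fixed point. Since $\det(g-1)=0$ on $G$, the polynomial identity $\operatorname{adj}(g-1)\,v=0$ holds for all $(g,v)\in H$. Here $\operatorname{adj}$ is the adjugate matrix. For hyperbolic $g$ we have $\operatorname{adj}(g-1)\ne0$, so $H$ does not contain all translations.

The translations in $H$ form an invariant subspace of $V$, which is therefore zero. The unipotent radical of $H$ has trivial linear part, by irreducibility, so it is trivial. Thus $H$ is reductive. Its linear action on $V\oplus\R$ is then completely reducible, which gives a fixed point in $V$.
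\end{proof}

\begin{stat}{Lemma 2.6.}
Let $\rho:\Delta\to G$ be an Anosov representation of an infinite group. If $\rho$ is irreducible, then so is its restriction to every subgroup of finite index.
\end{stat}

\begin{proof}
Let $H^0$ be the identity component, in the Zariski topology, of the Zariski closure of $\rho(\Delta)$. It suffices to show that $H^0$ is irreducible on $V$. By Clifford's theorem $V=V_1\oplus\dots\oplus V_m$, where the $V_i$ are $\Delta$-translates of one irreducible $H^0$-submodule.

The product of the functions $\det((g-1)|_{V_i})$ vanishes on the irreducible variety $H^0$. So one of them vanishes identically. Conjugating by $\Delta$, we see that they all do. Every element of $H^0$ therefore fixes a subspace of dimension at least $m$. Since $H^0$ contains hyperbolic elements, $m=1$.
\end{proof}

\begin{stat}{Lemma 2.7.}
Let $\rho:\Delta\to G$ be Anosov, let $\G$ be a torsion-free normal subgroup of finite index, and let $u$ be a cocycle of $\G$. There is a cocycle $\bar u$ of $\Delta$ such that
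$$\alpha_{\bar u}(\g)=\sum_{s\in\Delta/\G}\alpha_u(s^{-1}\g s)\qquad\text{for all }\g\in\G\setminus\{1\}.$$
\end{stat}

\begin{proof}
For $s\in\Delta$ the formula $u^s(\g)=\rho(s)u(s^{-1}\g s)$ defines a cocycle of $\G$, whose class depends only on $s\G$. By equivariance of $\nu$ we have $\alpha_{u^s}(\g)=\alpha_u(s^{-1}\g s)$. The class of $\sum_{s\in\Delta/\G}u^s$ is invariant under $\Delta$. Since the index is finite and the coefficients are real, restriction maps $H^1(\Delta,V)$ isomorphically onto the invariant classes in $H^1(\G,V)$. Now apply (a).
\end{proof}

\section{Elements of order three}

\num{3.1. A basis.}
Let $n\ge3$. Write $V$ as an orthogonal sum $V_0\oplus W_1\oplus\dots\oplus W_{(n-3)/2}$, where $V_0$ has signature $(4,3)$ and each $W_i$ has signature $(2,2)$.

In $V_0$ choose a basis $e_0,e_1,e_2,e_3,f_1,f_2,f_3$ with $B(e_0,e_0)=1$, $B(e_j,f_j)=1$ for $j=1,2,3$, and all other products zero. Identify $W_i$ with $\R^2\oplus\R^2$, carrying the quadratic form $|x|^2-|y|^2$. If $\epsilon_1,\epsilon_2$ is the standard basis of $\R^2$, put
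$$p_{ij}=(\epsilon_j,\epsilon_j)/\sqrt2,\qquad q_{ij}=(\epsilon_j,-\epsilon_j)/\sqrt2\qquad(j=1,2).$$
The $p_{ij}$ and the $q_{ij}$ are dual bases of two isotropic planes in $W_i$.

We use the Euclidean norm for which all these vectors are orthonormal. Then $G$ is stable under transposition, and $g$ and $g^{-1}$ have the same singular values for $g\in G$. Put
$$Q=\langle f_1,e_3,p_{ij}\rangle,\qquad Q'=\langle e_1,f_3,q_{ij}\rangle,\qquad N=\langle e_0,e_2,f_2\rangle .$$
Thus $Q$ and $Q'$ are transversal isotropic $(n-1)$-planes, and $N=(Q\oplus Q')^\perp$. The vectors
$$v_1=(e_2+f_2)/\sqrt2,\qquad v_2=e_0,\qquad w=(e_2-f_2)/\sqrt2$$
form a basis of $N$ in which $B=\operatorname{diag}(1,1,-1)$. For $\ve=\pm$ define the isotropic $n$-plane
$$X^\ve=Q\oplus\R(v_1+\ve w).$$
That is, $X^+=Q\oplus\R e_2$ and $X^-=Q\oplus\R f_2$. We write $r^\ve$ for $r^{\pm1}$ according to the sign $\ve$.

\begin{stat}{Proposition 3.2.}
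There are elements $r_t\in G$ of order three, indexed by a sequence $t\to\infty$, with the following properties.
\begin{enumerate}
\item[(i)] The eigenvalue $1$ of $r_t$ has multiplicity $n$.
\item[(ii)] For $1\le j\le n$ there are isotropic $j$-planes $X_j^\pm$, with suitable generators, such that for both signs $\ve$
$$\frac{\Lambda^jr_t^{\,\ve}}{\|\Lambda^jr_t\|}\ \longrightarrow\ B(\widehat X_j^{-\ve},\,\cdot\,)\,\widehat X_j^{\ve}.$$
\item[(iii)] $X_n^\pm=X^\pm$.
\end{enumerate}
\end{stat}

\begin{proof}
On $V_0$ let $r_t$ fix $e_0$ and act by
$$\begin{array}{lll}
e_1\mapsto t\,e_2,& e_2\mapsto t^2e_3,& e_3\mapsto t^{-3}e_1,\\[2pt]
f_1\mapsto t^{-1}f_2,\quad& f_2\mapsto t^{-2}f_3,\quad& f_3\mapsto t^{3}f_1 .
\end{array}$$
This is an isometry of order three with a $3$-dimensional fixed space. Its singular values greater than $1$ are $t^3,t^2,t$. The corresponding axes of the image of the unit ball are $f_1,e_3,e_2$ for $r_t$, and $e_3,f_2,f_1$ for $r_t^{-1}$.

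On $W_i$ put $r_t=D_tRD_t^{-1}$. Here $R(x,y)=(R_0x,y)$, where $R_0$ is the rotation by $2\pi/3$. The map $D_t$ multiplies $p_{i1},p_{i2},q_{i1},q_{i2}$ by $t^{2i+1},t^{2i},t^{-2i-1},t^{-2i}$ respectively. Again $r_t$ is an isometry of order three, now with a $2$-dimensional fixed space. This proves (i).

The block of $R^{\ve}$ which maps $\langle q_{i1},q_{i2}\rangle$ to $\langle p_{i1},p_{i2}\rangle$ is $\frac12(R_0^{\ve}-1)$. Its upper left entry is $-3/4$ and its determinant is $3/4$. Hence on $W_i$ the operators $t^{-(4i+2)}r_t^\ve$ and $t^{-(8i+2)}\Lambda^2r_t^\ve$ have non-zero limits. The second limit has image $\R\,p_{i1}\wedge p_{i2}$. So the two largest singular values of $r_t^\ve$ on $W_i$ are comparable to $t^{4i+2}$ and $t^{4i}$, and the plane of the two longest axes tends to $\langle p_{i1},p_{i2}\rangle$.

The exponents $1,2,3,4i,4i+2$ are pairwise distinct. Therefore $\sigma_j(r_t)/\sigma_{j+1}(r_t)\to\infty$ for $1\le j\le n$. Along a subsequence, each $\Lambda^jr_t^\ve/\|\Lambda^jr_t\|$ converges to an operator of rank one. Its image is $\Lambda^jX_j^\ve$, where $X_j^\ve$ is the limit of the spans of the $j$ longest axes. These spans are isotropic, since they lie in the expanded subspace of $g\,{}^t\!g\in G$, where $g=r_t^\ve$. The limits for the two signs are adjoint with respect to $B$, which gives (ii). Collecting the axes found above gives (iii).
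\end{proof}

\num{3.3. An involution.}
Define $\iota_0$ by
$$e_1\leftrightarrow f_1,\qquad e_3\leftrightarrow f_3,\qquad p_{ij}\leftrightarrow q_{ij},\qquad v_1\leftrightarrow v_2,\qquad w\mapsto-w .$$
It is an isometry which exchanges $Q$ and $Q'$. Its eigenvalues $1$ and $-1$ have multiplicities $n$ and $n+1$, so $\iota_0\in G$. For $h\in G$ put $\iota_h=h\iota_0h^{-1}$.

\begin{stat}{Lemma 3.4.}
For all signs $\ve,\delta$ the planes $\iota_0X^\ve$ and $X^\delta$ are transversal. There is a constant $\kappa\neq0$ such that
$$\nu_{\iota_0X^\ve,X^\delta}(w)=-\ve\delta\,\kappa .$$
\end{stat}

\begin{proof}
We have $\iota_0X^\ve=Q'\oplus\R(v_2-\ve w)$. Take the generators $\widehat{Q'}\wedge(v_2-\ve w)$ and $\widehat Q\wedge(v_1+\delta w)$. Their product under $B$ is $\ve\delta\,B(\widehat{Q'},\widehat Q)\neq0$. Since $\dim Q$ is even, their exterior product with $w$ is
$$-\,\widehat{Q'}\wedge\widehat Q\wedge v_1\wedge v_2\wedge w,$$
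whatever the signs are. Take $\kappa=[\widehat{Q'}\wedge\widehat Q\wedge v_1\wedge v_2\wedge w]/B(\widehat{Q'},\widehat Q)$.
\end{proof}

We shall move $\iota_0$ into general position in two ways.

\begin{stat}{Lemma 3.5.}
Let $X,Y$ be isotropic $j$-planes. The set of $h\in G$ for which $X$ and $\iota_hY$ are transversal is Zariski open and non-empty.
\end{stat}

\begin{proof}
The set is clearly Zariski open. If it is empty, then $B(g\widehat X,\iota_0g\widehat Y)=0$ for all $g\in G$. Choose an isotropic $j$-plane $Z'$ transversal to both $X$ and $Y$, and an isotropic $j$-plane $Z$ transversal to $Z'$. Let $d\in G$ act by $2$ on $Z$, by $1/2$ on $Z'$, and trivially on $(Z\oplus Z')^\perp$. Then $d^mX\to Z$ and $d^mY\to Z$. Hence $B(g\widehat Z,\iota_0g\widehat Z)=0$ for all $g\in G$.

The group $G$ is transitive on isotropic $j$-planes, so no such plane is transversal to its image under $\iota_0$. This is false. For $j<n$ take the span of $j$ of the listed basis vectors of $Q$, and for $j=n$ take $X^+$.
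\end{proof}

\begin{stat}{Lemma 3.6.}
Let $r\in G$ have order three and a fixed space of dimension $n$. The set of $h\in G$ for which the group $\langle r,\iota_h\rangle$ is irreducible on $V\otimes\mathbb C$ is Zariski open and non-empty.
\end{stat}

\begin{proof}
By Burnside's theorem, irreducibility means that the words in $r$ and $\iota_h$ span all matrices. This is a Zariski open condition on $h$. The group $G$ is Zariski dense in $SO_{2n+1}(\mathbb C)$, where semisimple elements with the same eigenvalues are conjugate. So it suffices to find one irreducible pair in $SO_{2n+1}(\mathbb C)$ with the eigenvalues of $r$ and $\iota_0$.

Let $m=(n+1)/2$. On the $4m=2n+2$ symbols $x_i,y_i,z_i,o_i$, $1\le i\le m$, consider the permutations
$$\pi=\prod_{i=1}^m(x_i\ y_i\ z_i),\qquad
\theta=(x_1\ y_1)\,(z_m\ o_1)\prod_{i=2}^{m}(z_{i-1}\ x_i)(y_i\ o_i).$$
The product $\theta\circ\pi$ fixes $x_1$. It permutes all the other symbols in the single cycle
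$$(y_1,\ x_2,o_2,y_2,\ \dots,\ x_m,o_m,y_m,\ o_1,\ z_m,\dots,z_1).$$
Since $\theta$ moves $x_1$, the group $\langle\pi,\theta\rangle$ is doubly transitive. It therefore acts irreducibly on the $(2n+1)$-dimensional space of complex functions with sum zero, and it preserves the standard bilinear form there.

On this space $\pi$ has the eigenvalue $1$ with multiplicity $n$, and each primitive cube root of unity with multiplicity $m$. The involution $\theta$ fixes no symbol, so it has the eigenvalues $1$ and $-1$ with multiplicities $n$ and $n+1$. These are the eigenvalues of $r$ and $\iota_0$.
\end{proof}

\section{A representation of the modular group. The dynamical argument}

Let $\Delta=\langle a,b\mid a^3=b^2=1\rangle$, and put $\ell_\ve=ba^{\ve}$ for $\ve=\pm$. We need an elementary form of the ping-pong estimates for proximal maps (compare [T], [AMS1]).

\begin{stat}{Lemma 4.1.}
Let $C_+,C_-$ be endomorphisms of rank one of a Euclidean space of dimension at least two, with $C_\ve C_\delta\ne0$ for all signs $\ve,\delta$. If the invertible maps $M_\pm$ are close enough to $C_\pm$, then every product $M$ of $m$ factors $M_\pm$ satisfies $\sigma_1(M)/\sigma_2(M)\ge2^m$.
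\end{stat}

\begin{proof}
Let $\mathcal K$ be the cone of vectors which make an angle at most $\eta$ with the image of $C_+$ or of $C_-$. For small $\eta>0$ there is $c>0$ with $\|C_\pm v\|\ge2c\|v\|$ on $\mathcal K$. If $M_\pm$ is close to $C_\pm$, then $M_\pm\mathcal K\subset\mathcal K$ and $\|M_\pm v\|\ge c\|v\|$ on $\mathcal K$. Also $\|\Lambda^2M_\pm\|\le c^2/2$, because $\Lambda^2C_\pm=0$. Hence $\sigma_1(M)\ge c^m$ and $\sigma_1(M)\sigma_2(M)\le(c^2/2)^m$.
\end{proof}

\begin{stat}{Main Lemma 4.2.}
Let $n\ge3$ be odd. There are an irreducible Borel Anosov representation $\rho_0:\Delta\to G$ and a cocycle $u_0$ such that
\begin{enumerate}
\item[(i)] $\alpha_{u_0}(\ell_+)\,\alpha_{u_0}(\ell_+\ell_-)<0$;
\item[(ii)] the class of $u_0$ spans $H^1(\Delta,V)$.
\end{enumerate}
\end{stat}

\begin{proof}
\emph{Step 1: the involution.} For $h\in G$ near $1$ put
$$\beta_1(h)=\nu_{\iota_hX^+,X^-}(hw),\qquad
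\beta_2(h)=\nu_{\iota_hX^+,X^+}(hw)+\nu_{\iota_hX^-,X^-}(hw).$$
By Lemma 3.4 these are continuous functions near $1$, with $\beta_1(1)=\kappa$ and $\beta_2(1)=-2\kappa$. By Lemma 3.5 we can fix $h$ so that $\beta_1(h)\beta_2(h)<0$ and
$$B(\widehat X_j^{\ve},\iota_h\widehat X_j^{\delta})\ne0\qquad\text{for all }1\le j\le n\text{ and all signs }\ve,\delta. \eqno(2)$$
Define a representation $\rho_t$ and a cocycle $u_t$ of the free product $\Delta$ by
$$\rho_t(a)=r_t,\qquad\rho_t(b)=\iota_h,\qquad u_t(a)=0,\qquad u_t(b)=hw .$$
The cocycle is well defined because $\iota_h(hw)=-hw$.

\emph{Step 2: the Anosov property.} By Proposition 3.2,
$$\Lambda^j\rho_t(\ell_\ve)/\|\Lambda^jr_t\|\ \longrightarrow\ C_\ve=B(\widehat X_j^{-\ve},\,\cdot\,)\,\iota_h\widehat X_j^\ve .$$
By (2) all products $C_\ve C_\delta$ are non-zero. Lemma 4.1 shows that, for large $t$, every product $\g$ of $m$ factors $\ell_\pm$ satisfies
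$$\sigma_j(\rho_t(\g))/\sigma_{j+1}(\rho_t(\g))\ge2^m\qquad(1\le j\le n).$$
Every element of $\Delta$ is such a product, up to a factor $b$ on the left and a factor $b$ on the right. Its word length is then at most $2m+2$. So $\rho_t$ is Borel Anosov for large $t$.

\emph{Step 3: the signs.} Take $j=n$ and $\g=\ell_{\ve_1}\cdots\ell_{\ve_m}$. After normalization, $\Lambda^n\rho_t(\g)$ tends to $C_{\ve_1}\cdots C_{\ve_m}$. By (2) this operator has rank one and non-zero trace. So the top eigenline of $\Lambda^n\rho_t(\g)$ converges to its image. The same argument applies to the $B$-adjoint $\Lambda^n\rho_t(\g)^{-1}$. We obtain
$$A^+(\rho_t(\g))\to\iota_hX^{\ve_1},\qquad A^-(\rho_t(\g))\to X^{-\ve_m}. \eqno(3)$$
Now $u_t(\ell_\pm)=hw$ and $u_t(\ell_+\ell_-)=hw+\rho_t(\ell_+)hw$. Equivariance gives $\nu_{\ell_+\ell_-}\circ\rho_t(\ell_+)=\nu_{\ell_-\ell_+}$. Therefore, by (3),
$$\alpha_{u_t}(\ell_+)=\nu_{\ell_+}(hw)\to\beta_1(h),$$
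$$\alpha_{u_t}(\ell_+\ell_-)=\nu_{\ell_+\ell_-}(hw)+\nu_{\ell_-\ell_+}(hw)\to\beta_2(h).$$
Fix $t$ so large that $\rho_t$ is Borel Anosov and these two invariants have opposite signs.

\emph{Step 4: irreducibility and cohomology.} Keep $r=r_t$ fixed and vary $h$. By (A1) and 2.3(a), both properties just obtained persist under small changes of $h$. By Lemma 3.6 we can make such a change so that the representation becomes irreducible. Call the resulting pair $(\rho_0,u_0)$. It satisfies (i).

A cocycle of $\Delta$ is determined by the two vectors
$$u(a)\in\ker(1+r+r^2),\qquad u(b)\in\ker(1+\iota_h).$$
Both kernels have dimension $n+1$. There is no non-zero invariant vector, so the coboundaries form a space of dimension $2n+1$. Hence
$$\dim H^1(\Delta,V)=2(n+1)-(2n+1)=1 .$$
By (i), $u_0$ is not a coboundary. This proves (ii).
\end{proof}

\section{Free groups. The cohomological argument}

\begin{stat}{Proposition 5.1.}
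Let $\G$ be a free subgroup of finite index in $\Delta$, and let $u$ be a cocycle for $\rho_0|_\G$. If $\alpha_u\ge0$ on $\G\setminus\{1\}$, then $u$ is a coboundary.
\end{stat}

\begin{proof}
Choose a subgroup $\G'\le\G$ which is normal and of finite index in $\Delta$. Apply Lemma 2.7 to $u|_{\G'}$. The resulting cocycle $\bar u$ of $\Delta$ has $\alpha_{\bar u}\ge0$ on $\G'\setminus\{1\}$. By 2.3(b) the same inequality holds for all elements of infinite order in $\Delta$.

By 4.2(ii) we have $\alpha_{\bar u}=c\,\alpha_{u_0}$ for some $c\in\R$, and 4.2(i) forces $c=0$. The sum in Lemma 2.7 has non-negative terms, so each term vanishes. Thus $\alpha_u=0$ on $\G'\setminus\{1\}$, and by 2.3(b) also on $\G\setminus\{1\}$. The representation $\rho_0|_\G$ is irreducible by Lemma 2.6. Lemma 2.5 now shows that $u$ is a coboundary.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
The commutator subgroup of $\Delta$ is free of rank two and has index six. Let $\G$ be a subgroup of index $k-1$ in it. Then $\G\cong F_k$; let $s_1,\dots,s_k$ be a basis. Since $G$ has two connected components, $\rho_0(\G)\subset SO_0(n+1,n)$. By (A1), all representations near $\rho_0|_\G$ are Borel Anosov.

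We claim that they also satisfy (1) if they are close enough. Otherwise there are Anosov representations $\rho_i\to\rho_0|_\G$ and cocycles $u_i$ for $\rho_i$ which are not coboundaries and do not take both signs. Replacing $u_i$ by $-u_i$ if necessary, we may assume $\alpha_{u_i}\ge0$.

Identify cocycles with points of $V^k$ by evaluation at $s_1,\dots,s_k$. After subtracting a coboundary and rescaling, we may assume that $u_i$ is a unit vector orthogonal to all the vectors
$$(v-\rho_i(s_1)v,\ \dots,\ v-\rho_i(s_k)v),\qquad v\in V .$$
A subsequence converges to a unit vector $u$ orthogonal to the coboundaries of $\rho_0|_\G$. By 2.3(a), $\alpha_u\ge0$. This contradicts Proposition 5.1. So (1) holds on an open neighbourhood $\mathcal U$ of $\rho_0|_\G$ consisting of Borel Anosov representations.

Next let $\rho\in\mathcal U$, and suppose that its restriction to a subgroup $\G'$ of finite index has a proper deformation $u$. We may assume that $\G'$ is normal in $\G$. By Lemma 2.4 we may also assume that $\alpha_u>0$. Lemma 2.7 and 2.3(b) give a cocycle $\bar u$ of $\G$ with $\alpha_{\bar u}>0$ on $\G\setminus\{1\}$. This deformation has neither a global fixed point nor two elements of opposite sign, contrary to (1). This proves (2).

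The last assertion follows by a standard argument (see [T]). Outside a countable union of proper subvarieties of $G$, the element $\rho(s_1)$ generates a Zariski dense subgroup of a maximal torus. Only finitely many proper algebraic subgroups of $G$ contain this torus. A small change of $\rho(s_2)$ moves it outside all of them.
\end{proof}

\section{Proper deformations in larger representations}

As in the strip deformations of [DGK] and [Z], we attach a translation to each edge of a tree. The required positivity will come from polynomial approximation.

\begin{proof}[Proof of Theorem B]
Let $d=\dim E$ and assume $j\le d/2$. Let $\mathcal G$ be the space of oriented bi-infinite geodesics in the Cayley tree of $F_k$ with respect to a basis $S$. For $L\in\mathcal G$ going from $y$ to $x$, let $P(L)\in\End(E)$ be the projection onto $\xi^j(x)$ along $\xi^{d-j}(y)$. By (A2), $P$ is continuous and injective, and
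$$P(\g L)=\rho(\g)P(L)\rho(\g)^{-1}.$$

For $s\in S$ let $\mathcal G_s^+$ be the set of geodesics which cross the edge $[1,s]$ from $1$ to $s$. Let $\mathcal G_s^-$ be the set of those which cross it in the other direction. The sets $P(\mathcal G_s^+)$ and $P(\mathcal G_s^-)$ are compact and disjoint. By the Weierstrass approximation theorem there is a polynomial $\phi_s$ on $\End(E)$ with
$$\phi_s\ge1\ \text{ on }P(\mathcal G_s^+),\qquad\phi_s\le-1\ \text{ on }P(\mathcal G_s^-).$$
Let $W$ be the space of polynomials on $\End(E)$ of degree at most $D$, where $D\geq1$ is large enough that $W$ contains all the $\phi_s$. Put $(\tau(g)\phi)(M)=\phi(g^{-1}Mg)$. Let $u$ be the cocycle for $\tau\circ\rho$ with $u(s)=\phi_s$.

Write $\phi(L)$ for $\phi(P(L))$, and $\g\phi$ for $\tau(\rho(\g))\phi$. Then $(\g\phi)(L)=\phi(\g^{-1}L)$. Since $u(s^{-1})=-s^{-1}\phi_s$, we have $u(s)(L)\ge1$ for every $s\in S\cup S^{-1}$ and every $L$ which passes from $1$ to $s$.

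Let $\g=s_1\cdots s_m$ be a reduced word, and let $L$ be a geodesic passing through $1$ and then through $\g$. Then
$$u(\g)(L)=\sum_{i=1}^m u(s_i)\big((s_1\cdots s_{i-1})^{-1}L\big)\ \ge\ m .$$
Let $K\subset W$ be compact. The geodesics through $1$ form a compact set, so there is $C$ with $|\phi(L')|\le C$ for all $\phi\in K$ and all such geodesics $L'$. Both $L$ and $\g^{-1}L$ pass through $1$. If $\g\phi+u(\g)=\phi'$ with $\phi,\phi'\in K$, it follows that
$$m\le u(\g)(L)=\phi'(L)-\phi(\g^{-1}L)\le2C .$$
Hence only finitely many $\g$ satisfy $\g\cdot K\cap K\neq\emptyset$.
\end{proof}

\section{Open questions}

By [BZ] and the Main Theorem, both behaviours occur among the Borel Anosov free subgroups of $SO(n+1,n)$ for odd $n\ge3$.

\begin{stat}{Problem 1.}
Can a connected component of the space of Anosov representations $F_k\to SO(n+1,n)$ contain representations with a proper deformation and also representations without one?
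\end{stat}

The space $W$ in Section 6 is reducible, and it depends on $\rho$.

\begin{stat}{Problem 2.}
Let $H$ be a simple Lie group not locally isomorphic to $SL_2(\R)$. Is there a single representation of $H$ in which every Zariski dense Anosov free subgroup of $H$ has a proper affine deformation?
\end{stat}

\end{document}
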